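\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for stable super Bloch oscillations with modulated interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which time-dependent mean-field interactions preserve the super Bloch oscillations of a condensate.
The cyclic-time condition of D\'iaz \emph{et al.} [arXiv:1212.1405] is sufficient, but it covers only special phases of the shaking and rests on a smooth-envelope approximation.
We prove three statements.
(i) A nested form of cyclic time, which can be met for every shaking phase, is necessary and sufficient for the return of all envelopes, and also for linear stability at all interaction amplitudes.
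(ii) Finitely many harmonics meet this condition only through a reflection symmetry. In the usual super Bloch regime, every other such modulation of zero mean is unstable at arbitrarily weak amplitude.
(iii) On the full lattice, all states revive if and only if the drive is a nested echo. Under harmonic shaking, no nonzero interaction achieves this.
\end{abstract}

\maketitle

Cold atoms in an optical lattice respond to a constant force with Bloch oscillations (BOs) \cite{BenDahan1996,Gustavsson2008}.
The force sweeps the quasimomentum through the Brillouin zone, so that the velocity and the effective mass change sign periodically.
If the force is also shaken near the Bloch frequency, the two frequencies beat, and the atoms travel back and forth over hundreds of sites.
These are the super Bloch oscillations (SBOs) \cite{Haller2010}.

Atomic interactions dephase both kinds of motion.
Near a Feshbach resonance \cite{Chin2010}, however, the interaction can be made to change sign together with the mass.
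This was proposed for solitons by Salerno \emph{et al.} \cite{Salerno2008}.
Gaul, D\'iaz, and co-workers found a family of modulations under which any smooth envelope runs forward and backward in a \emph{cyclic time} \cite{Gaul2009,Diaz2010,Gaul2011}.
D\'iaz \emph{et al.} \cite{Diaz2012} carried the argument over to SBOs for special shaking phases, such as cosine shaking.
For sine shaking they could remove the immediate broadening of the wave packet, but their numerics revealed a dynamical instability.

These works give sufficient conditions.
They leave open whether there are other stable modulations, and whether the remaining phases can be stabilized at all.
Moreover, the return of the envelope is only approximate on the lattice, and a first-order estimate for one modulation predicts a finite lifetime \cite{Gaul2011}.
In this paper we settle these three points analytically.
We first extend cyclic time to all phases and prove its converse by a linear stability analysis.
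We then classify the modulations with finitely many harmonics, and finally all exact revivals of the lattice model.

\paragraph*{Model.}
We set $\hbar$, the lattice period, and the hopping amplitude to one.
The discrete Gross-Pitaevskii equation is
\begin{equation}\label{eqLattice}
 i\dot\Psi_n=-\Psi_{n+1}-\Psi_{n-1}+F(t)n\Psi_n+g(t)|\Psi_n|^2\Psi_n ,
\end{equation}
with piecewise continuous $F$ and $g$.
The quasimomentum obeys $\dot p=-F$, and we write $\mu(t)=\cos p(t)$ for the inverse mass term.
The force of main interest is
\begin{equation}\label{eqForce}
 F(t)=F_0+\Delta F\cos(\omega t+\phi_F),\qquad \omega=lF_0/\nu ,
\end{equation}
with $F_0,\Delta F>0$ and coprime positive integers $\nu$ and $l\ge2$.
The super Bloch period is $T=2\pi\nu/F_0$.
With $\tau=2\pi t/T$, $K=\Delta F/\omega$, and $p(0)=\pi/2$,
\begin{align}
 \mu&=\sin\{\nu\tau+K[\sin(l\tau+\phi_F)-\sin\phi_F]\}\nonumber\\
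 &=\sum_{j\in\mathbb Z}{\rm J}_j(K)\sin[(\nu+jl)\tau+j\phi_F-K\sin\phi_F], \label{eqMu}
\end{align}
where ${\rm J}_j$ are Bessel functions.
Since $\nu+jl\ne0$, the mean of $\mu$ vanishes.
The envelope of a wide wave packet obeys, up to higher derivatives \cite{Diaz2012},
\begin{equation}\label{eqEnvelope}
 i\dot A=-\mu(t)A''+g(t)|A|^2A .
\end{equation}

We also need the fluctuations of a uniform condensate of density $\rho$, which require no envelope approximation.
Put $\Psi_n=\sqrt\rho\,e^{ipn+i\chi}(1+\delta_n)$ with $\dot\chi=2\mu-\rho g$, and
\begin{equation}\label{eqModes}
 \delta_n=a\,e^{i(qn-X\sin q)}+b^*e^{-i(qn-X\sin q)} ,
\end{equation}
where $0<q<\pi$ and $X=2\int_0^t\sin p\,\dd t'$.
Linearizing Eq.~\eqref{eqLattice} gives
\begin{equation}\label{eqAB}
\begin{split}
 \dot a&=-i\eps\mu a-i\lambda g\,(a+b),\\
 \dot b&=+i\eps\mu b+i\lambda g\,(a+b),
\end{split}
\end{equation}
with $\eps=4\sin^2(q/2)$ and $\lambda=\rho$.
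A change of the amplitude of $g$, including its sign, can be absorbed in $\lambda$, so we let $\lambda$ take any real value.
The density modulation $u=a+b$ and its conjugate $v=-i(a-b)$ obey
\begin{equation}\label{eqUV}
 \dot u=\eps\mu v,\qquad \dot v=-(\eps\mu+2\lambda g)u .
\end{equation}
The propagator over one period, or monodromy matrix $M$, has determinant one.
We write $\Delta(\eps,\lambda)=\frac12\tr M$.
As in Ref.~\cite{Diaz2012}, a mode is called stable if $|\Delta|\le1$; otherwise it grows exponentially.

\paragraph*{Cyclic time for arbitrary shaking.}
In this and the next section, $\mu$ may be any piecewise continuous $T$-periodic function with zero mean and finitely many zeros per period, and $g$ is $T$-periodic.
We represent the drive by the plane path
\begin{equation}\label{eqPath}
 \eta(t)=\int_0^t\mu\,\dd t',\qquad \gamma(t)=\int_0^t g\,\dd t' .
\end{equation}
One time interval \emph{retraces} another if a decreasing bijection $\sigma$ between them satisfies $\eta\circ\sigma=\eta$ and $\gamma\circ\sigma=\gamma$.
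We call the drive \emph{cyclic} if $[0,T]$ can be cut into finitely many intervals that retrace each other in pairs, and the pairs are nested like the brackets of a formula.

Between zeros of $\mu$, Eq.~\eqref{eqEnvelope} reads $i\partial_\eta A=-A''+(\dd\gamma/\dd\eta)|A|^2A$.
The evolutions over two paired intervals are therefore inverse to each other, and they cancel from the innermost pair outward.
The same holds for Eq.~\eqref{eqUV}.
Thus, under a cyclic drive, every envelope that exists for a full period returns exactly, and $M=\openone$ for all $\eps$ and $\lambda$.

A drive is cyclic whenever $\eta$ and $\gamma$ are functions of one continuous, periodic, piecewise monotone function of time.
(Pair its shortest monotone stretch with the adjoining part of a neighbor, remove both, and repeat.)
Reference \cite{Diaz2012} takes this function to be $\cos\tau$, which restricts $\phi_F$.
But one can take $\eta$ itself, as was done for unshaken BOs in Ref.~\cite{Gaul2011}.
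Hence
\begin{equation}\label{eqFamily}
 g(t)=P\bigl(\eta(t)\bigr)\cos p(t),
\end{equation}
with any continuous $P$, stabilizes all modes \emph{for every shaking phase}.

The simplest choice is $g=g_0\cos p$, whose Fourier series is given by Eq.~\eqref{eqMu}.
For $l=\nu-1$, its slowest component ($j=-1$) has the phase $-\phi_F-K\sin\phi_F$.
This is the phase that Ref.~\cite{Diaz2012} obtained from collective coordinates.
The higher components remove the instability that remained there.

\paragraph*{Linear stability analysis.}
We now prove the converse.

\emph{(i) The following are equivalent.
(a) The drive is cyclic.
(b) Every solution of Eq.~\eqref{eqEnvelope} in $H^1(\mathbb R)$ on $[0,T]$ recovers its initial density at time $T$.
(c) For one $\lambda\ne0$, infinitely many modes have $\Delta=1$.
(d) Infinitely many modes are stable for every real $\lambda$.}

A non-cyclic drive thus fails to be periodic at every nonzero amplitude, and each mode, with finitely many exceptions, is unstable at some amplitude.

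Paths that cancel by retracing are known as tree-like.
They are characterized by the vanishing of all their iterated integrals \cite{Hambly2010}, and they describe the universal centers of ordinary differential equations \cite{Brudnyi}.
Here much less is given, namely one trace at one interaction strength.
From Refs.~\cite{Hambly2010,Boedihardjo} we borrow the idea of reading a length from the growth of a matrix equation at large parameter.

We have shown that (a) implies (b)--(d).
Assume (b), and take $A(z,0)=\sqrt\rho\,\varphi(z/R)$, with $\varphi$ real, smooth, compactly supported, and equal to one near the origin.
The function $\sqrt\rho\,\varphi\exp(-i\rho\varphi^2\gamma)$ solves Eq.~\eqref{eqEnvelope} up to an error of $H^1$ norm $O(R^{-3/2})$.
By Gronwall's inequality, the true solution exists on $[0,T]$ for large $R$ and stays equally close.
The equation linearized around it has bounded coefficients, which converge locally uniformly as $R\to\infty$.
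In the limit, a fixed perturbation therefore evolves by Eq.~\eqref{eqUV} with $\eps=q^2$.
Return of the density means $u(T)=u(0)$ for all initial $u$ and $v$.
The first row of $M$ in these variables is then $(1,0)$, and $\det M=1$ gives (c).

Assume (d).
At fixed $\eps$, $\Delta$ is an entire function of $\lambda$.
Rescaling $v$ by $|\lambda|^{1/2}$ in Eq.~\eqref{eqUV} shows that its order is at most $1/2$.
By the Phragm\'en-Lindel\"of principle, such a function is constant if it is bounded on the real axis.
Since $\Delta(\eps,0)=1$, we again obtain (c).

It remains to derive (a) from (c).
Fix $\lambda\ne0$ and regard the period as a circle.
The sign changes of $\mu$, or \emph{turning points}, divide it into \emph{legs}.
If the path is retraced around a turning point, we delete the longest retraced parts of the two adjacent legs and join the ends.
This does not change $\Delta$.
Each deletion either lowers the number of legs or leaves a turning point that is no longer retraced, so the procedure ends.
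If nothing remains, the deleted pairs show that the drive is cyclic.
Let $L$ be the integral of $|\mu|$ over what remains.
We claim that, for imaginary $\eps$,
\begin{equation}\label{eqType}
 \limsup_{s\to+\infty}\frac1s\ln|\Delta(is,\lambda)|=L .
\end{equation}
This suffices: $\Delta$ is entire in $\eps$, so (c) forces $\Delta\equiv1$ and hence $L=0$.

To prove Eq.~\eqref{eqType} we may assume $L>0$.
As $\mu$ still has zero mean, there remain $N\ge2$ legs of alternating sign.
Leg $j$ has length $L_j=\int|\mu|\dd t$ and propagator $M_j(\eps)$ in the variables $(a,b)$.
By Eq.~\eqref{eqAB}, a propagator over any stretch of length $\ell$ has norm at most
\begin{equation}\label{eqUpper}
 Ce^{\ell|{\rm Im}\,\eps|},\qquad C=\exp\Bigl(|\lambda|\int_0^T|g|\,\dd t\Bigr).
\end{equation}
For $\eps=is$ with $s>0$, the same equations give
\begin{equation}\label{eqFlux}
 \frac{\dd}{\dd t}\bigl(|a|^2-|b|^2\bigr)=2s\mu\bigl(|a|^2+|b|^2\bigr).
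\end{equation}
Let $e_j=(1,0)^{\sf T}$ if $\mu\ge0$ on leg $j$ and $e_j=(0,1)^{\sf T}$ otherwise, and let $\bar e_j$ be the other basis vector.
Integrating Eq.~\eqref{eqFlux} from the initial vector $e_j$, we find that $\alpha_j=e_j^{\sf T}M_je_j$ satisfies
\begin{equation}\label{eqAlpha}
 e^{sL_j}\le|\alpha_j|\le Ce^{sL_j}.
\end{equation}
Because $\det M_j=1$, we have the identity
\[
 M_j=\bigl[(M_je_j)(e_j^{\sf T}M_j)+\bar e_j\bar e_j^{\sf T}\bigr]/\alpha_j .
\]
Inserting it into $2\Delta=\tr(M_N\cdots M_1)$ yields
\begin{equation}\label{eqTrace}
 2\Delta=e^{2sL}\prod_{j=1}^N\frac{f_j(is)}{\alpha_j}+O\bigl(e^{s(L-2\min_jL_j)}\bigr).
\end{equation}
There is one factor for each turning point (indices are taken modulo $N$),
\begin{equation}
 f_j(\eps)=e^{i\eps(L_j+L_{j+1})}\,e_{j+1}^{\sf T}M_{j+1}M_je_j .
\end{equation}
By Eq.~\eqref{eqUpper}, $f_j$ is bounded and analytic in the upper half-plane.
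For such functions the decay rate
\[
 \kappa(f)=-\limsup_{s\to+\infty}s^{-1}\ln|f(is)|\ \in[0,\infty]
\]
is additive under multiplication; it is minus the mean type in Nevanlinna's factorization \cite{deBranges1968}.
Therefore Eq.~\eqref{eqType} follows from Eqs.~\eqref{eqAlpha} and \eqref{eqTrace} once we know that every $\kappa(f_j)$ vanishes.

This is a local uniqueness statement of Borg-Marchenko type \cite{Clark2002}, and we prove it by adapting an argument of Bennewitz \cite{Bennewitz2001}.
Suppose that $f_j(is)=O(e^{-2sd})$ with $0<d<\min(L_j,L_{j+1})$.
The vectors
\[
 \xi=M_je_j/\alpha_j,\qquad \zeta^{\sf T}=e_{j+1}^{\sf T}M_{j+1}/\alpha_{j+1}
\]
are bounded, and $\zeta^{\sf T}\xi=O(e^{-2sd})$.
Let $t_0$ be the turning point between the two legs.
For $0<x<d$, let $t_-(x)<t_0<t_+(x)$ be the times on these legs with $|\eta-\eta(t_0)|=x$.
Let $B_-$ propagate from $t_-$ to $t_0$, and $B_+$ from $t_0$ to $t_+$.
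Both are $O(e^{sx})$.

The matrix $B_-^{-1}M_j$ propagates over the length $L_j-x$, so $B_-^{-1}\xi=O(e^{-sx})$.
For any fixed vector $y$, it follows that $\det(B_-y,\xi)=\det(y,B_-^{-1}\xi)=O(e^{-sx})$.
Since $e_j^{\sf T}\xi=1$, this gives the first of the relations
\begin{equation}
\begin{split}
 B_-&=\xi\,e_j^{\sf T}B_-+O(e^{-sx}),\\
 B_+&=B_+e_{j+1}\zeta^{\sf T}+O(e^{-sx}).
\end{split}
\end{equation}
The second follows in the same way from $\zeta^{\sf T}B_+^{-1}=O(e^{-sx})$.
Multiplying them, we see that $B=B_+B_-=O(e^{2s(x-d)})+O(1)$ is bounded on the positive imaginary $\eps$ axis.
It is bounded on the negative one because Eq.~\eqref{eqUV} is real, and on the real axis by Eq.~\eqref{eqUpper}.
As $B$ is entire and of exponential type, the Phragm\'en-Lindel\"of principle in the four quadrants shows that $B$ does not depend on $\eps$.

Now start Eq.~\eqref{eqUV} from $(u,v)=(1,0)$ at $t_-$.
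Using $\eta(t_+)=\eta(t_-)$, we get
\[
 u(t_+)=1-2\eps\lambda\int_{t_-(x)}^{t_+(x)}\mu\gamma\,\dd t+O(\eps^2).
\]
The integral must vanish for all $x<d$.
Its derivative with respect to $x$ gives $\gamma(t_+(x))=\gamma(t_-(x))$.
The path is thus retraced around $t_0$, contrary to our construction.
This proves Eq.~\eqref{eqType} and statement (i).

\paragraph*{Modulations with finitely many harmonics.}
The solution $g=g_0\cos p$ contains infinitely many harmonics.
For most shaking phases this cannot be avoided.

\emph{(ii) Take the force \eqref{eqForce}, and let $g\ne0$ be a trigonometric polynomial in $\tau$ with zero mean.
The drive is cyclic if and only if $g$ and $\mu$ are odd about a common instant, which requires}
\begin{equation}\label{eqPhases}
 \nu\bigl[\phi_F+(\Delta F/F_0)\sin\phi_F\bigr]\in\pi\mathbb Z .
\end{equation}
\emph{If there is no such instant, and if $l=\nu-1$ and $\Delta F<F_0$, then each mode, with finitely many exceptions, is unstable for all sufficiently small $\lambda\ne0$.}

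Common odd symmetry makes the drive cyclic.
Conversely, the innermost pair of a cyclic drive retraces the path around some turning point $t_0$.
We show that \emph{one retraced turning point forces odd symmetry about it}.

Near $t_0$, the equation $\eta(\sigma(t))=\eta(t)$ defines an analytic map $\sigma$ that exchanges the two sides, with $\dot\sigma(t_0)=-1$.
By assumption it also preserves $\gamma$, a nonconstant Laurent polynomial in $w=e^{i\tau}$.
Hence $e^{2\pi i\sigma/T}$ and $\dot\sigma=g(t)/g(\sigma)$ are algebraic functions of $w$.
Differentiating $\eta\circ\sigma=\eta$ gives
\begin{equation}\label{eqFour}
 \dot\sigma e^{ip(\sigma)}+\dot\sigma e^{-ip(\sigma)}=e^{ip(t)}+e^{-ip(t)} .
\end{equation}
Since $e^{ip}\propto w^{-\nu}\exp[-iK\sin(l\tau+\phi_F)]$, each term is an algebraic function times the exponential of a nonconstant algebraic function.

Such exponentials are linearly independent over the algebraic functions, unless two exponents differ by a constant.
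To recall this classical fact, divide a shortest relation by one of its terms and differentiate.
The resulting shorter relation must be trivial, so $e^h$ is algebraic for some nonconstant algebraic $h$.
This is impossible at a pole of $h$.

The two exponents on one side of Eq.~\eqref{eqFour} do not differ by a constant.
The terms must therefore match across the equation:
\[
 \dot\sigma e^{\pm ip(\sigma)}=e^{ip(t)},\qquad \dot\sigma e^{\mp ip(\sigma)}=e^{-ip(t)} .
\]
Their product is $\dot\sigma^2=1$.
Thus $\sigma=2t_0-t$, and $\mu$ and $g$ are odd about $t_0$.
The upper signs fail at $t=t_0$, so $p(t)+p(2t_0-t)$ is constant and $F$ is even about $t_0$.
Together with $\mu(t_0)=0$, this says that $l\tau_0+\phi_F$ and $\nu\tau_0-K\sin\phi_F$ are multiples of $\pi$.
Eliminating $\tau_0$ gives Eq.~\eqref{eqPhases}.

For the last part of (ii), we solve Eq.~\eqref{eqAB} to first order in $\lambda$:
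\[
 M=\openone-i\lambda\begin{pmatrix}I(0)&I(\eps)\\-I(\eps)^*&-I(0)\end{pmatrix}+O(\lambda^2),
\]
where $I(\eps)=\int_0^Tg\,e^{2i\eps\eta}\dd t$.
With $2-2\Delta=\det(M-\openone)$,
\begin{equation}\label{eqWeak}
 \Delta=1+\tfrac12\lambda^2\bigl[|I(\eps)|^2-I(0)^2\bigr]+O(\lambda^3).
\end{equation}
Here $I(0)=0$, so a mode with $I(\eps)\ne0$ grows at the rate $|\lambda I(\eps)|/T+O(\lambda^2)$.
The entire function $I$ has finitely many zeros in the band unless it vanishes identically.
In that case, uniqueness of the Fourier transform gives
\begin{equation}\label{eqLevel}
 \int_{\{t:\,\eta(t)>x\}}g\,\dd t=0\quad\text{for all }x .
\end{equation}
We must show that Eq.~\eqref{eqLevel} implies the symmetry.
To this end we locate the highest maxima of $\eta$.

With $y=\omega t+\phi_F-\pi$ we have $F=F_0-\Delta F\cos y>0$ and
\[
 \theta\equiv y-(\Delta F/F_0)\sin y=-(l/\nu)p+{\rm const}.
\]
Thus $1/F=r(\cos\theta)$ with a strictly increasing function $r$.
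There are $\nu$ local maxima $\eta_j$ per period.
Let $\theta_j$ be the value of $\theta$ at the minimum between $\eta_j$ and $\eta_{j+1}$.
Using $p$ as the integration variable, we obtain
\begin{multline}
 \eta_{j+1}-\eta_j=\int_0^\pi\dd x\,\sin x\,\bigl\{r[\cos(\theta_j+lx/\nu)]\\
 -r[\cos(\theta_j-lx/\nu)]\bigr\},
\end{multline}
which has the sign of $-\sin\theta_j$ because $0<lx/\nu<\pi$.
Modulo $2\pi$, $\theta_{j+1}=\theta_j-2\pi/\nu$, so these angles go once around the circle.
The sequence $\eta_j$ therefore rises once and falls once per period.
Its largest value occurs either once, or at two neighbors with $\sin\theta_j=0$.

In the first case, Eq.~\eqref{eqLevel} for $x$ just below the top says that the path is retraced there, and the symmetry follows.
In the second case, $\eta$ is even about the minimum between the two maxima.
The part of $g$ that is odd about this minimum drops out of Eq.~\eqref{eqLevel}.
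The even part contributes equally at both maxima, so its own path is retraced at each of them.
If it were nonzero, $\eta$ would be even about these maxima too, and the largest value would occur at least three times.
Hence $g$ is odd about the minimum, and (ii) is proved.

The parameters of Ref.~\cite{Diaz2012}, $l/\nu=4/5$ and $\Delta F=0.6F_0$, lie in this regime.
Only $2\nu=10$ shaking phases satisfy Eq.~\eqref{eqPhases}.
For sine shaking its left side is $-5\pi/2-3$, which is not a multiple of $\pi$.
The instability found there thus persists for every interaction phase, and at weak amplitude no finite number of additional harmonics removes it.
It can nevertheless be made very slow.
If we truncate $g=g_0\mu$ to $|j|\le m$ in Eq.~\eqref{eqMu}, then Duhamel's formula and Eq.~\eqref{eqUpper} give $M=\openone+O[(K/2)^{m+1}/(m+1)!]$ at fixed amplitude, uniformly in the mode.

\paragraph*{Beyond the smooth envelope.}
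We return to the nonlinear lattice equation \eqref{eqLattice}, with any force and any final time $T$.
We assume that $[0,T]$ splits into finitely many intervals inside which $g>0$, $g<0$, or $g\equiv0$.
The role of $\eta$ is now taken by the complex path
\begin{equation}
 Z(t)=\int_0^te^{ip}\,\dd t' .
\end{equation}
We call the drive a \emph{nested echo} if $Z(T)=0$ and the times with $g\ne0$ can be cut into finitely many intervals, paired like brackets, such that the partners in each pair are mirror images $t\mapsto c-t$ with
\begin{equation}\label{eqEcho}
 Z(c-t)=Z(t),\qquad g(c-t)=-g(t).
\end{equation}
The constant $c$ depends on the pair.

\emph{(iii) Every normalized state of Eq.~\eqref{eqLattice} recovers its density $|\Psi_n|^2$ at time $T$ if and only if the drive is a nested echo.
In that case $\Psi_n(T)=e^{i[p(T)-p(0)]n}\Psi_n(0)$.}

For sufficiency, write $\Psi_n=e^{ipn}(U_Z\psi)_n$, where $U_Z$ multiplies the Fourier mode $k$ by $\exp[2i\,{\rm Re}(e^{ik}Z)]$.
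Then
\begin{equation}
 i\dot\psi=g\,U_Z^{-1}\bigl(|U_Z\psi|^2\,U_Z\psi\bigr).
\end{equation}
Time enters only through $g$ and $Z$.
The state $\psi$ is frozen while $g=0$, and by Eq.~\eqref{eqEcho} the paired intervals cancel from the inside out.
As $U_{Z(T)}=\openone$, the claim follows.

For necessity, we first extend the return of the density to all bounded initial states.
The local norms $\sum_ne^{-|n-m|}|\Psi_n|^2$ grow at most exponentially, at a rate set by the hopping alone.
Bounded data thus stay uniformly bounded on $[0,T]$.
After the factor $e^{ipn}$ is removed, Gronwall's inequality in the norm $\sup_ne^{-|n|}|\Psi_n|$ shows that the evolution preserves bounded, site-by-site convergence.
A state of norm less than one is such a limit of normalized states, with the missing norm placed on a distant site.
Analyticity in the overall amplitude then covers all finite norms, and truncation covers all bounded states.

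In particular, we may use a weakly perturbed uniform condensate with any shifted momentum $p+k$.
Its path \eqref{eqPath} is $(\eta_k,\gamma)$ with $\eta_k={\rm Re}(e^{ik}Z)$, and its displacement in Eq.~\eqref{eqModes} is $X_k=2\,{\rm Im}(e^{ik}Z)$.
Return of the density requires, in the variables $(u,v)$,
\[
 M_{11}=e^{iX_k(T)\sin q},\qquad M_{12}=0 .
\]
Since $M$ is real for all $q$, we have $X_k(T)=0$ for all $k$.
It follows that $Z(T)=0$ and $\Delta=1$.
The number of zeros of $\cos(p+k)$, integrated over $0\le k<\pi$, equals $\int_0^T|F|\dd t$, so it is finite for almost every $k$.
By (i), the path $(\eta_k,\gamma)$ is cyclic for all these $k$.

Between two intervals on which $\gamma$ is strictly monotone there is at most one map $\sigma$ with $\gamma\circ\sigma=\gamma$, defined where their ranges overlap.
These finitely many maps do not depend on $k$.
For each of them and each rational $t$ with $Z(\sigma(t))\ne Z(t)$, we discard the two values of $k$ modulo $2\pi$ for which $\eta_k(\sigma(t))=\eta_k(t)$.
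Only countably many values are lost, so we can choose a remaining $k$ with a cyclic path.
We subdivide its pairs so that $g$ has one sign or vanishes on each interval.
Where $g\ne0$, the pairing is one of the maps $\sigma$, and by the choice of $k$ and continuity it satisfies $Z\circ\sigma=Z$.
Since $|\dot Z|=1$, time is the arc length of $Z$, and so $\sigma(t)=c-t$.
Differentiating $\gamma\circ\sigma=\gamma$ completes Eq.~\eqref{eqEcho} and the proof of (iii).

Equation \eqref{eqEcho} implies
\begin{equation}
 e^{ip(c-t)}=-e^{ip(t)},\qquad F(c-t)=-F(t)
\end{equation}
wherever the interaction is on.
The second relation excludes every strictly positive force.
The first excludes every analytic force, because it would extend to $t=c/2$.
For the force \eqref{eqForce}, therefore, \emph{no nonzero interaction revives all lattice states, after any number of periods}.
The departure from periodicity estimated in Ref.~\cite{Gaul2011} for one modulation cannot be removed by a better choice of $g$.

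It can be removed if the force is designed too.
The simplest echo is the time reversal of Cucchietti \cite{Cucchietti}, which combines a sudden phase imprint with a sign change of $g$; see also Ref.~\cite{Weiss}.
Statement (iii) shows that nested reversals are the only mechanism, and it permits an exact version with moderate forces.
Run an SBO with any shaking phase and any interaction for as long as desired.
Switch off $g$ and apply the forces $F_0$, $F_0/2$, and $F_0$ in turn, each until $p$ has dropped by $\pi$.
The three increments of $Z$ are in the ratio $1:-2:1$, so $Z$ is restored while $e^{ip}$ changes sign.
Now play the first stage backward with $F$ and $g$ inverted, and repeat the three steps.
This drive is an echo with $p(T)-p(0)=-6\pi$.
Every state returns exactly, however narrow or strongly interacting it is.

\paragraph*{Conclusions.}
Cyclic time, in its nested form, is the only way to make all envelopes periodic or to keep an SBO linearly stable regardless of the interaction amplitude.
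It is available for every shaking phase [Eq.~\eqref{eqFamily}], but with finitely many harmonics only for the phases \eqref{eqPhases}.
On the lattice, an exact return of all states requires in addition that the force be reversed [Eq.~\eqref{eqEcho}].

These statements concern the single-band mean-field model.
They do not exclude individual periodic states under other drives, nor linear stability in a limited range of amplitudes outside the cases covered by (ii).
For experiments they give a simple rule.
If the scattering length follows $\cos p(t)$, which is known from the applied force, then no mode of the extended condensate grows, whatever the phase of the shaking.

\end{document}
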